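\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbf R}}
\def\T{{\mathbb T}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Arg}{Arg}
\numberwithin{equation}{section}

\title[Relaxation-time limit for QHD in the energy space]{The time-relaxation limit for quantum hydrodynamics in the energy space: optimal rates and the vacuum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

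\begin{document}
\begin{abstract}
We study the time-relaxation limit from the collisional quantum hydrodynamics (QHD) system on the one-dimensional torus to the quantum drift-diffusion (QDD) equation, for weak solutions that satisfy only the energy bound.

If the initial density is positive, all such solutions converge to the QDD solution for as long as the latter stays positive. The data may be large and ill-prepared. No higher order bound and no lower bound on the QHD density is assumed. The error is $O(\tau)$ in $L^2_tH^1_x$ and $O(\tau^{1/2})$ in $L^\infty_tL^2_x$. For solutions satisfying the energy inequality between almost all pairs of times, it is $O(\tau)$ in $H^1$ at each positive time. These rates are optimal.

For arbitrary data, every limit solves the QDD equation up to a pressure supported on its vacuum set, which disappears if that set has measure zero. This pressure does occur. The relaxation limit holds globally in time below the least energy of a density with a zero, and there are counterexamples at every higher energy level.
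\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns the collisional quantum hydrodynamic (QHD) system
\begin{equation}\label{eq:QHD}
\begin{cases}
\d_t\rho+\d_xJ=0\\
\d_tJ+\d_x\left(\frac{J^2}{\rho}\right)+\d_xp(\rho)+\rho\d_xV=\frac12\rho\d_x\left(\frac{\d_x^2\sqrt\rho}{\sqrt\rho}\right)-\frac1\tau J\\
-\d_x^2V=\rho-\cC(x)
\end{cases}
\end{equation}
on $\T=\R/\Z$. It describes charge transport in small semiconductor devices \cite{G}. Here $\rho$ is the charge density, $J$ the current, $p$ the pressure, $V$ the electric potential, $\cC$ the doping profile and $\tau>0$ the relaxation time. In the diffusive variables $(\rho_\tau,J_\tau)(t,x)=(\rho,\tau^{-1}J)(t/\tau,x)$ of \cite{MN}, the system becomes
\begin{equation}\label{eq:rs}
\d_t\rho_\tau+\d_xJ_\tau=0,\qquad
\tau^2\d_tJ_\tau+\tau^2\d_x\Big(\frac{J_\tau^2}{\rho_\tau}\Big)+J_\tau=\cJ(\rho_\tau),
\end{equation}
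where, with $V[\rho]$ denoting the potential generated by $\rho$,
\begin{equation}\label{eq:cJ}
\cJ(\rho)=\frac14\d_x^3\rho-\d_xQ(\rho)-\d_xp(\rho)-\rho\d_xV[\rho],\qquad Q(\rho)=(\d_x\sqrt\rho)^2.
\end{equation}
The formal limit as $\tau\to0$ is the quantum drift-diffusion (QDD) equation
\begin{equation}\label{eq:QDD}
\d_t\bar\rho+\d_x\bar J=0,\qquad\bar J=\cJ(\bar\rho).
\end{equation}
Our goal is to determine when, and how fast, this limit holds for solutions of which only the energy is controlled.

\subsection{The energy framework and earlier results}

We keep the structural assumptions of \cite{AMZ}. The total mass $M_0>0$ is fixed, $\cC\in L^1(\T)$ has integral $M_0$, and
\[
p\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad p(\rho)=\rho f'(\rho)-f(\rho),\qquad f\ge0.
\]
The pressure need not be monotone. The densities of finite energy and their potential energy are
\begin{gather*}
\cP=\Big\{\rho\ge0:\ \sqrt\rho\in H^1(\T),\ \int_\T\rho\,dx=M_0\Big\},\\
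\cE(\rho)=\int_\T\frac12Q(\rho)+f(\rho)+\frac12(\d_xV[\rho])^2\,dx.
\end{gather*}
Writing $J_\tau=\sqrt{\rho_\tau}\Lambda_\tau$, the natural bound for \eqref{eq:rs} is
\begin{equation}\label{eq:K}
E_\tau(t)+\int_0^t\!\int_\T\Lambda_\tau^2\,dxds\le K,\qquad E_\tau=\cE(\rho_\tau)+\frac{\tau^2}2\int_\T\Lambda_\tau^2\,dx.
\end{equation}
It allows an initial current of size $1/\tau$, and hence an initial layer. Weak solutions in this class go back to Antonelli and Marcati \cite{AM}.

The relaxation limit was first proved for small smooth solutions in \cite{JLM}. Lattanzio and Tzavaras \cite{LT} treated dissipative weak solutions by relative energy, for well-prepared data and a smooth limit. With viscosity, the limit of weak solutions was obtained in \cite{ACLS} from an additional entropy estimate that \eqref{eq:QHD} lacks.

The closest work to ours is by Antonelli, Marcati and Zheng \cite{AMZ}. For ill-prepared data they prove
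\begin{equation}\label{eq:AMZ}
\|\rho_\tau-\bar\rho\|_{L^\infty_tL^2_x}+\|\sqrt{\rho_\tau}\,\d_x^2\log(\rho_\tau/\bar\rho)\|_{L^2_{t,x}}\le C\tau
\end{equation}
under two hypotheses besides \eqref{eq:K}. The first is a uniform lower bound $\rho_\tau\ge\delta>0$. The second is a uniform bound on a higher order functional built from the chemical potential (GCP solutions), which amounts to $H^2$ regularity of the wave function. They verify both for regular data whose total energy is less than $M_0/2$. Zheng \cite{Z} extended this theory to $\T^2$. The initial layer, and the optimality of the order $\tau$, were analyzed in \cite{AMZ2} for positive solutions that are uniformly bounded in $H^9\times H^8$.

As pointed out in \cite{AMZ}, the obstacle to working with \eqref{eq:K} alone is that $Q(\rho_\tau)$ is merely bounded in $L^1_x$, so that oscillations or concentrations could alter its limit. We show that this cannot happen away from vacuum, and that it can happen in vacuum.

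\subsection{Main result: relaxation-time limit with optimal rates}

The limit is the following solution. The notions of solution are made precise in Section \ref{sect:def}.

\begin{prop}[Positive solutions of QDD]\label{prop:QDD}
Let $\rho_0\in\cP$ be strictly positive. Then \eqref{eq:QDD} has a unique maximal strong solution $\bar\rho>0$ on $[0,T^*)$ with $\bar\rho(0)=\rho_0$. It satisfies
\begin{equation}\label{eq:enQDD}
\cE(\bar\rho(t))+\int_0^t\!\int_\T\frac{\bar J^2}{\bar\rho}\,dxds=\cE(\rho_0).
\end{equation}
If $T^*<\infty$, then $\min_x\bar\rho(t)\to0$ as $t\to T^*$.
\end{prop}

Without pressure and electric field, this local theory is due to Bleher, Lebowitz and Speer \cite{BLS}. Here and below, all constants may depend on $M_0$, $p$, $f$ and $\cC$.

\begin{thm}[Relaxation-time limit]\label{thm:main}
Let $\rho_0\in\cP$ be strictly positive, $K\ge\cE(\rho_0)$, $0<T<T^*$ and $\delta=\min_{[0,T]\times\T}\bar\rho$. There are $\tau_0,C>0$, depending only on $K,\delta,T$, such that the following holds for $0<\tau\le\tau_0$ and $-1\le s\le1$.
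\begin{itemize}
\item[(i)] Every weak solution of \eqref{eq:rs} on $[0,T]$ with $\rho_\tau(0)=\rho_0$ and energy bound $K$ satisfies $\rho_\tau\ge\delta/2$ and
\begin{gather}
\|\rho_\tau-\bar\rho\|_{L^\infty_tH^{-1}_x}+\|\rho_\tau-\bar\rho\|_{L^2_tH^1_x}\le C\tau,\label{eq:rate1}\\
\|\rho_\tau-\bar\rho\|_{L^\infty_tH^s_x}\le C\tau^{\frac{1-s}2}.\label{eq:rate2}
\end{gather}
\item[(ii)] If the solution is also admissible, that is, it satisfies the energy inequality \eqref{eq:adm}, then for $0<t\le T$
\begin{equation}\label{eq:rate3}
\|(\rho_\tau-\bar\rho)(t)\|_{H^s}\le\frac{C\tau}{(t+\tau^2)^{\frac{1+s}4}},\qquad
\|J_\tau-\bar J\|_{L^2((t,T)\times\T)}\le\frac{C\tau}{\sqrt t}.
\end{equation}
\item[(iii)] For every $J_{\tau,0}\in L^2(\T)$ with $E_\tau(0)\le K$, there is an admissible weak solution on $[0,T]$ with data $(\rho_0,J_{\tau,0})$ and energy bound $K$.
\end{itemize}
\end{thm}

\begin{rem}
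The condition $T<T^*$ follows from the lower bound assumed in \cite{AMZ}. Indeed, suppose that solutions with initial density $\rho_0$, a common energy bound and $\tau\to0$ satisfy $\rho_\tau\ge\delta'>0$ on $[0,T]$. Part (i) gives $\bar\rho\ge\delta'$ on $[0,\min\{T,T^*\})$, and so $T<T^*$. Conversely, part (i) proves that lower bound on $[0,T]$ for every $T<T^*$, for data of any size.
\end{rem}

None of the rates for the density can be improved.

\begin{thm}[Optimality]\label{thm:opt}
Let $\cC\equiv\rho_0\equiv M_0$, so that $\bar\rho\equiv M_0$, and let $K=f(M_0)+1/(4M_0)$. There are $c,t_1>0$ with the following property. If $0<\tau^2\le t_0\le t_1$, there is $k\in2\pi\N$ such that every weak solution on $[0,1]$ with data $(M_0,\tau^{-1}\sin kx)$ and energy bound $K$ satisfies
\[
\|\rho_\tau(t)-\bar\rho\|_{H^s}\ge c\,\tau\,t_0^{-\frac{1+s}4},\qquad t_0/2\le t\le t_0,\quad-1\le s\le1.
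\]
\end{thm}

These data have $E_\tau(0)=K$, so such solutions exist. Taking $s=0$ and $t_0=\tau^2$ shows that \eqref{eq:AMZ} does not extend to the energy class, where the correct order in $L^\infty_tL^2_x$ is $\tau^{1/2}$.

\subsection{Main result: vacuum and the sharp energy threshold}

The next theorem holds for all data and on any bounded time interval.

\begin{thm}[Limits with vacuum]\label{thm:comp}
Let $\tau_n\to0$, and let $(\rho_n,J_n)$ be weak solutions of \eqref{eq:rs} on $[0,T]$ with $\tau=\tau_n$ and a common energy bound. Along a subsequence, $\rho_n\to\hat\rho$ uniformly and in $L^2_tH^1_x$, and
\begin{equation}\label{eq:defect}
\d_t\hat\rho+\d_x\cJ(\hat\rho)=\d_x^2\nu,\qquad\nu=P\,\mathbf 1_{\{\hat\rho=0\}}\ge0,
\end{equation}
for some $P\in L^2_tH^1_x$. The following are equivalent: $\hat\rho$ is a weak solution of \eqref{eq:QDD}; $\nu=0$; $\sqrt{\rho_n}\to\sqrt{\hat\rho}$ in $L^2_tH^1_x$. In particular, all three hold if $\{\hat\rho=0\}$ has Lebesgue measure zero.
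\end{thm}

The relevant energy level is
\[
E_*=\min\{\cE(\rho):\ \rho\in\cP,\ \min\rho=0\}.
\]
Wirtinger's inequality gives $E_*\ge\pi^2M_0/2$.

\begin{thm}[Sharp threshold]\label{thm:thr}
\leavevmode
\begin{itemize}
\item[(i)] If $\rho_0\in\cP$ and $\cE(\rho_0)<E_*$, then $\rho_0>0$, $T^*=\infty$ and $\inf\bar\rho>0$. Thus Theorem \ref{thm:main} holds for every $T$ and every $K\ge\cE(\rho_0)$. If moreover $\cC\equiv M_0$ and $p'\ge0$, then Theorem \ref{thm:main}(i) holds with $\tau_0$ and $C$ independent of $T$.
\item[(ii)] Let $K>E_*$. There are stationary weak solutions $(\rho_k,0)$, $k\ge1$, of \eqref{eq:rs}, valid for every $\tau$ and with $\cE(\rho_k)\le K$, whose densities converge in $H^1$ to some $\rho_0\in\cP$ that is not a stationary weak solution of \eqref{eq:QDD}.
\item[(iii)] Let $K>E_*$ and $\cC\equiv M_0$. The density $\rho_0$ in (ii) can be chosen so that, for every $\tau>0$, there is a global weak solution of \eqref{eq:rs} with the fixed data $(\rho_0,0)$, energy bound $K$, and $\|\rho_\tau-\rho_0\|_{L^\infty_{t,x}}\le\tau$. Hence $\rho_\tau$ converges, and its limit is not a weak solution of \eqref{eq:QDD}.
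\end{itemize}
\end{thm}

Part (i) replaces the bound $M_0/2$ of \cite{AMZ} by one that is at least $\pi^2$ times larger, and it puts no smallness condition on the kinetic energy. Parts (ii) and (iii) show that $E_*$ is optimal, and that the relaxation limit is false for general finite energy weak solutions. This is different from the known non-uniqueness of weak solutions of the limit equation at vacuum \cite{JM}, since here the limit is not a weak solution at all.

\begin{rem}
Two questions are left open. First, we do not know whether $T^*$ can be finite. This is the positivity problem considered in \cite{BLS}; see \cite{MSS} for a recent theory of the field-free equation that allows vacuum. Second, the solutions in (ii) conserve energy but have varying data. Those in (iii) have fixed data and satisfy \eqref{eq:K} with $K=C_1E_\tau(0)$, which is the form used in \cite{AMZ}. Since $E_\tau(0)\ge E_*$, the constant $C_1$ may be arbitrarily close to $1$. We do not know whether a counterexample with fixed data exists for $C_1=1$.
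\end{rem}

To prove Theorem \ref{thm:main} we test the momentum equation with a primitive of $\rho_\tau-\bar\rho$. This is the stream function technique of Junca and Rascle \cite{JR} for the damped Euler equations; see also \cite{CPS}. In our setting it pairs $Q(\rho_\tau)$ with the bounded function $\rho_\tau-\bar\rho$. The linear dispersive term absorbs the result while $\rho_\tau-\bar\rho$ is uniformly small, and the estimate itself keeps it small. It also produces early times at which the solution is well prepared. From those times on we use the relative energy of \cite{GLT,LT}.

The states in Theorem \ref{thm:thr}(ii) contain $k$ bumps of mass of order $k^{-3}$, separated by zeros. Their total mass vanishes in the limit, but the pressure they exert does not. For (iii) we reach these states from fixed data in a very short time, by convex integration.

\subsection{Outline of the paper}
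Section \ref{sect:def} contains the definitions. Section \ref{sect:QDD} proves Proposition \ref{prop:QDD} and a smoothing estimate. Theorems \ref{thm:main} and \ref{thm:opt} are proved in Section \ref{sect:rate}, Theorem \ref{thm:comp} in Section \ref{sect:comp}, and Theorem \ref{thm:thr} in Section \ref{sect:thr}. The convex integration lemma is proved in the Appendix.

\section{Definitions and preliminaries}\label{sect:def}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\T)$ and $L^\infty(\T)$. Subscripts $t,x$ denote derivatives, and integrals without a domain are over $\T$. By $\d_x^{-1}g$ we mean the primitive of $g-\int g$ with mean zero. Thus $V[\rho]=-\d_x^{-2}(\rho-\cC)$, and $\d_xV[\rho]$ is bounded uniformly for $\rho\in\cP$. If $g$ has mean zero, then $\|g\|_{H^{-1}}\sim\|\d_x^{-1}g\|$ and $\|g\|_{H^1}\sim\|g_x\|$. We often use
\begin{equation}\label{eq:interp}
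\|g\|_\infty\le C\|g\|_{H^{-1}}^{1/4}\|g\|_{H^1}^{3/4}.
\end{equation}
Since $(f/\rho)'=p/\rho^2$, we have $f\in C([0,\infty))\cap C^3((0,\infty))$ and $f(0)=-p(0)$. The sublevel sets of $\cE$ in $\cP$ are compact in $C(\T)$. In particular, $E_*$ is attained.

For $\rho\in\cP$, the distribution $\cJ(\rho)$ acts on $\varphi\in H^2$ by
\begin{equation}\label{eq:Jweak}
\langle\cJ(\rho),\varphi\rangle=\int\frac14\rho_x\varphi_{xx}+\big(Q(\rho)+p(\rho)\big)\varphi_x-\rho\,\d_xV[\rho]\,\varphi\,dx.
\end{equation}
For positive $\rho\in H^3$ we have
\begin{equation}\label{eq:mu}
\cJ(\rho)=-\rho\,\d_x\mu(\rho),\qquad\mu(\rho)=\frac{\delta\cE}{\delta\rho}=-\frac{\d_x^2\sqrt\rho}{2\sqrt\rho}+f'(\rho)+V[\rho],
\end{equation}
and $\mu$ is a $C^1$ map from these functions to $H^1$.

\begin{defn}[Weak solutions of QHD]\label{def:weak}
A pair $(\rho,J)$ is a \emph{weak solution of \eqref{eq:rs} on $[0,T]$ with energy bound $K$} if $J=\sqrt\rho\Lambda$, where $\rho(t)\in\cP$ and \eqref{eq:K} hold for almost every $t$, and if \eqref{eq:rs} holds in distributions with $J^2/\rho$ read as $\Lambda^2$. It is \emph{admissible} if
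\begin{equation}\label{eq:adm}
E_\tau(t_2)+\int_{t_1}^{t_2}\|\Lambda\|^2dt\le E_\tau(t_1)\qquad\text{for almost every }t_1<t_2.
\end{equation}
\end{defn}

The bound \eqref{eq:K} implies
\begin{equation}\label{eq:bounds}
\|\sqrt\rho\|_{L^\infty_tH^1_x}+\|\rho\|_{L^\infty_tH^1_x}+\tau\|J\|_{L^\infty_tL^2_x}+\|J\|_{L^2_{t,x}}+\|\Lambda\|_{L^2_{t,x}}\le C(K),
\end{equation}
with $C(K)$ independent of $T$. By the continuity equation and \eqref{eq:interp}, $\rho$ has a representative with
\begin{equation}\label{eq:holder}
\|\rho(t_2)-\rho(t_1)\|_\infty\le C(K)|t_2-t_1|^{1/8}.
\end{equation}
By the momentum equation, $J$ has a representative that is weakly continuous in $L^2$. Initial data refer to these representatives. For all $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:test}
\tau^2\Big[\int J\varphi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int\tau^2J\varphi_t+\tau^2\Lambda^2\varphi_x-J\varphi\,dx+\langle\cJ(\rho),\varphi\rangle\Big)dt.
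\end{equation}
Since $\Lambda^2,Q(\rho)\in L^\infty_tL^1_x$, this extends by density to all $\varphi\in L^2(t_1,t_2;H^2)\cap H^1(t_1,t_2;L^2)$.

Let $X_T=L^2(0,T;H^3)\cap H^1(0,T;H^{-1})\subset C([0,T];H^1)$, normed by the sum of these three norms. Let $X_T^+$ be its open subset of strictly positive functions.

\begin{defn}[Solutions of QDD]
A \emph{weak solution} of \eqref{eq:QDD} is a distributional solution with $\bar\rho(t)\in\cP$ and $\sqrt{\bar\rho}\in L^\infty_tH^1_x$. It is a \emph{strong solution} on $[0,T]$ if it belongs to $X_T^+$.
\end{defn}

\section{Positive solutions of the QDD equation}\label{sect:QDD}

\begin{proof}[Proof of Proposition \ref{prop:QDD}]
For positive $\rho$, equation \eqref{eq:QDD} reads $\rho_t+\frac14\d_x^4\rho=\d_x\mathcal N(\rho)$, where
\[
\mathcal N(\rho)=\frac{\rho_x\rho_{xx}}{2\rho}-\frac{\rho_x^3}{4\rho^2}+p'(\rho)\rho_x+\rho\,\d_xV[\rho].
\]
Let $T\le1$. By Fourier series, $g\mapsto(g_t+\frac14\d_x^4g,\,g(0))$ is an isomorphism from $X_T$ onto $L^2_tH^{-1}_x\times H^1$, and its inverse is bounded by a constant $C_0$ independent of $T$. The inequalities
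\[
\|g_{xx}\|_\infty\le C\|g\|_{H^1}^{1/4}\|g\|_{H^3}^{3/4},\qquad\|g_x\|_{L^6}\le C\|g\|_{H^1}^{5/6}\|g\|_{H^3}^{1/6}
\]
give $\|g_{xx}\|_{L^2_tL^\infty_x}\le CT^{1/8}\|g\|_{X_T}$ and $\|g_x\|_{L^6_{t,x}}\le CT^{1/12}\|g\|_{X_T}$. As $p\in C^2((0,\infty))$, it follows that $\mathcal N:X_T^+\to L^2_{t,x}$ is $C^1$, and that
\begin{equation}\label{eq:N}
\|\mathcal N(\rho)\|_{L^2_{t,x}}+\|D\mathcal N(\rho)\|_{X_T\to L^2_{t,x}}\le C(B,\delta)T^{1/8}\quad\text{if }\|\rho\|_{X_T}\le B,\ \rho\ge\delta.
\end{equation}

Take $B=2C_0\|\rho_0\|_{H^1}$ and consider the closed convex set of $\rho$ with $\rho(0)=\rho_0$ and $\|\rho\|_{X_T}\le B$. By \eqref{eq:interp}, its elements satisfy $|\rho-\rho_0|\le CBT^{1/8}\le\frac12\min\rho_0$ for small $T$. The contraction principle then gives a strong solution on an interval whose length depends only on an upper bound for $\|\rho_0\|_{H^1}$ and a lower bound for $\rho_0$. Uniqueness follows from \eqref{eq:N} on short intervals.

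By \eqref{eq:mu}, the map $\mu:X_T^+\to L^2_tH^1_x$ is continuous. Hence the chain rule $\frac d{dt}\cE(\rho)=\langle\rho_t,\mu(\rho)\rangle$ extends from smooth functions to $X_T^+$, and \eqref{eq:enQDD} follows. So $\|\bar\rho(t)\|_{H^1}$ stays bounded. The solution therefore continues past a finite $T^*$ unless $\min\bar\rho(t)\to0$.
\end{proof}

The proof of the next lemma uses Angenent's parameter trick \cite{A}.

\begin{lem}\label{lem:smooth}
Let $K,T,\delta$ be as in Theorem \ref{thm:main} and let $\bar v=\bar J/\bar\rho$. Then
\[
\|t\bar\rho_t\|_{X_T}+\|\bar v\|_{L^2_{t,x}}+\|t\bar v_t\|_{L^2_{t,x}}+\sup_{0<t\le T}\big(t^{1/2}\|\bar v(t)\|+t\|\bar v(t)\|_{W^{1,\infty}}\big)\le C(K,\delta,T).
\]
\end{lem}

\begin{proof}
The local theory, applied on consecutive intervals, gives $\|\bar\rho\|_{X_T}\le C$. The map
\[
\Psi(\lambda,\rho)=\big(\rho_t+\lambda\d_x\cJ(\rho),\ \rho(0)-\rho_0\big)
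\]
is $C^1$ from $\R\times X_T^+$ to $L^2_tH^{-1}_x\times H^1$, and it vanishes at $(1,\bar\rho)$. By \eqref{eq:N} and a Neumann series on consecutive short intervals, $D_\rho\Psi(1,\bar\rho)$ is invertible, with inverse bounded by $C$. The implicit function theorem gives a $C^1$ curve of zeros $\lambda\mapsto\rho^\lambda\in X_T^+$ near $\lambda=1$. By uniqueness, $\rho^\lambda(t)=\bar\rho(\lambda t)$. Differentiating at $\lambda=1$ gives
\[
t\bar\rho_t=D_\rho\Psi(1,\bar\rho)^{-1}(\bar\rho_t,0),
\]
which is bounded in $X_T$. Composing the curve with the $C^1$ map $\rho\mapsto\cJ(\rho)/\rho\in L^2_{t,x}$ gives the bounds on $\bar v$ and $t\bar v_t$ in $L^2_{t,x}$.

If $g$ takes values in a Hilbert space and $g,tg'\in L^2(0,T)$, then integrating $(t|g|^2)'=|g|^2+2\langle g,tg'\rangle$ bounds $\sup t|g(t)|^2$. Thus $\|\bar\rho(t)\|_{H^3}+\|\bar v(t)\|\le Ct^{-1/2}$. Also $\|\bar J_x\|_{H^1}=\|\bar\rho_t\|_{H^1}\le C/t$. Interpolation gives $\|\bar J\|_\infty\le Ct^{-3/4}$ and $\|\bar\rho_x\|_\infty\le Ct^{-1/8}$. The last bound now follows from $\bar v_x=\bar J_x/\bar\rho-\bar J\bar\rho_x/\bar\rho^2$.
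\end{proof}

\section{Relaxation-time limit and optimal convergence rates}\label{sect:rate}

In this section $\rho_0,K,T,\delta$ are as in Theorem \ref{thm:main}. We drop the index $\tau$ from the solution and set
\[
r=\rho-\bar\rho,\qquad m=\d_x^{-1}r,\qquad V=V[\rho],\qquad\bar V=V[\bar\rho].
\]
Then $m(0)=0$ and
\begin{equation}\label{eq:m}
V_x-\bar V_x=-m,\qquad m_t=-(J-\bar J)+\int(J-\bar J)\,dx.
\end{equation}
By \eqref{eq:bounds} and \eqref{eq:enQDD}, the functions $\bar\rho$ and $r$ are bounded in $L^\infty_tH^1_x$, and $m_t$ is bounded in $L^2_{t,x}$, by a constant that depends only on $K$.

\subsection{The stream function estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may take $\varphi=m$ in \eqref{eq:test}. Using $\bar J=\cJ(\bar\rho)$ and \eqref{eq:m}, we get
\[
\frac12\|m(t)\|^2+\int_0^tD\,ds=\tau^2\int(Jm)(t)\,dx-\tau^2\int_0^t\!\int(Jm_t+\Lambda^2r)\,dxds,
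\]
where $D=\langle\cJ(\rho)-\cJ(\bar\rho),m\rangle$. By \eqref{eq:bounds}, the right hand side is at most $C\tau\|m(t)\|+C\tau^2$. Hence
\begin{equation}\label{eq:stream}
\frac14\|m(t)\|^2+\int_0^tD\,ds\le C(K)\tau^2.
\end{equation}
Formula \eqref{eq:Jweak} gives
\[
D=\int\frac14r_x^2+\big(Q(\rho)-Q(\bar\rho)\big)r+\big(p(\rho)-p(\bar\rho)\big)r+\rho m^2-\bar V_x\,r\,m\,dx.
\]

Let $T_1\le T$ be the largest time such that $|r|\le\delta/3$ on $[0,T_1]\times\T$. It is positive, because $r$ is continuous and $r(0)=0$. On this set $\rho\ge2\delta/3$ and $|r|\le\rho/2$, so
\[
\big(Q(\rho)-Q(\bar\rho)\big)r=\frac r{4\rho}r_x^2+\frac{\bar\rho_x\,r\,r_x}{2\rho}-\frac{\bar\rho_x^2r^2}{4\rho\bar\rho}\ge-\frac3{16}r_x^2-C\bar\rho_x^2r^2.
\]
Therefore
\[
D\ge\frac1{16}\|r_x\|^2-C\|\bar\rho_x\|^2\|r\|_\infty^2+\int\big(p(\rho)-p(\bar\rho)\big)r\,dx-\|\bar V_x\|_\infty\|r\|\|m\|.
\]
The pressure term is at least $-C\|r\|_\infty^2$, and $\|r\|_\infty^2\le C\|m\|^{1/2}\|r_x\|^{3/2}$ by \eqref{eq:interp}. Young's inequality yields
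\begin{equation}\label{eq:coerc}
D\ge\frac1{32}\|r_x\|^2-\beta(t)\|m\|^2\quad\text{on }[0,T_1],
\end{equation}
with $\beta=C(K,\delta)$. For later use, note that if $\cC\equiv M_0$ and $p'\ge0$, then the pressure term is nonnegative and $\|\bar V_x\|_\infty\le C\|\bar\rho_x\|$. In that case we can take
\begin{equation}\label{eq:beta}
\beta(t)=C(K,\delta)\|\bar\rho_x(t)\|^2.
\end{equation}

By \eqref{eq:stream}, \eqref{eq:coerc} and Gronwall's lemma,
\begin{equation}\label{eq:gron}
\sup_{t\le T_1}\|m(t)\|^2+\int_0^{T_1}\|r_x\|^2dt\le C(K)\tau^2\exp\Big(4\int_0^T\beta\,dt\Big).
\end{equation}
Now \eqref{eq:interp} gives $|r|\le C\tau^{1/4}\le\delta/4$ on $[0,T_1]\times\T$, provided $\tau\le\tau_0(K,\delta,T)$. By continuity $T_1=T$. This proves the lower bound and \eqref{eq:rate1}. Interpolation with the bound in $L^\infty_tH^1_x$ gives \eqref{eq:rate2}.
\end{proof}

The proof applies, with the same $\tau_0$ and $C$, to solutions defined only on a shorter interval $[0,T']$.

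\subsection{The relative energy after the initial layer}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Denote first order Taylor remainders at $\bar\rho$ by $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)r$, and likewise for $p$. For $Q=\rho_x^2/(4\rho)$, viewed as a function of $(\rho,\rho_x)$, the remainder is
\[
Q(\rho|\bar\rho)=\frac1{4\rho}\Big(r_x-\frac{\bar\rho_x}{\bar\rho}r\Big)^2.
\]
By part (i), both densities take values in a fixed compact subset of $(0,\infty)$. So these three remainders have $L^1$ norm at most $C\|r\|_{H^1}^2$. With $\bar\mu=\mu(\bar\rho)$, define
\begin{align*}
\cH&=E_\tau-\cE(\bar\rho)-\int\bar\mu\,r\,dx-\tau^2\int J\bar v\,dx\\
&=\int\frac12Q(\rho|\bar\rho)+f(\rho|\bar\rho)+\frac12m^2+\tau^2\Big(\frac12\Lambda^2-J\bar v\Big)dx.
\end{align*}
From \eqref{eq:rate1}, \eqref{eq:bounds} and Lemma \ref{lem:smooth},
\begin{equation}\label{eq:Hint}
\int_0^T|\cH|\,dt\le C\tau^2.
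\end{equation}
Using also \eqref{eq:interp} and Young's inequality,
\begin{equation}\label{eq:Hlow}
\cH(t)\ge2c\|r_x\|^2-C\|r\|_\infty^2-C\tau^2\|\bar v\|^2\ge c\|r_x(t)\|^2-\frac{C\tau^2}t.
\end{equation}

We next compute the variation of $\cH$. On any $[t_1,T]$ with $t_1>0$, Lemma \ref{lem:smooth} gives $\bar\rho\in H^1_tH^3_x$, hence $\bar\mu\in H^1_tH^1_x$. Together with $\bar J_x=-\bar\rho_t$, it also gives $\bar v\in L^2_tH^2_x\cap H^1_tL^2_x$. By \eqref{eq:enQDD}, the continuity equations and $\bar\mu_x=-\bar v$,
\[
\frac d{dt}\Big(\cE(\bar\rho)+\int\bar\mu\,r\,dx\Big)=\int r\bar\mu_t-J\bar v\,dx.
\]
Combine this with \eqref{eq:adm}, and with \eqref{eq:test} for $\varphi=\bar v$. For almost every $t_1<t_2$ we obtain
\begin{equation}\label{eq:rel}
\big[\cH\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\|\Lambda-\sqrt\rho\,\bar v\|^2dt\le\int_{t_1}^{t_2}\Big(\Gamma-\tau^2\int J\bar v_t+\Lambda^2\bar v_x\,dx\Big)dt,
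\end{equation}
where $\Gamma=\int(\rho\bar v^2-r\bar\mu_t)\,dx-\langle\cJ(\rho),\bar v\rangle$.

The term $\Gamma$ is quadratic in $r$. Indeed, for $g\in H^3$, \eqref{eq:mu} gives $D\cJ(\bar\rho)g=g\bar v-\bar\rho\,\d_x(D\mu(\bar\rho)g)$. The operator $D\mu(\bar\rho)$ is the Hessian of $\cE$, so it is symmetric. Hence
\[
\langle D\cJ(\bar\rho)g,\bar v\rangle=\int g\bar v^2-\bar\rho_t\,D\mu(\bar\rho)g\,dx=\int g\bar v^2-g\bar\mu_t\,dx.
\]
By \eqref{eq:Jweak} both sides are continuous in $g\in H^1$, so we may take $g=r$. It follows that
\begin{align*}
\Gamma&=-\langle\cJ(\rho)-\cJ(\bar\rho)-D\cJ(\bar\rho)r,\bar v\rangle\\
&=-\int\big(Q(\rho|\bar\rho)+p(\rho|\bar\rho)\big)\bar v_x+r\,m\,\bar v\,dx.
\end{align*}
By Lemma \ref{lem:smooth} and \eqref{eq:rate1}, the right hand side of \eqref{eq:rel} is therefore at most
\[
\frac C{t_1}\int_0^T\|r\|_{H^1}^2+\tau^2\|\Lambda\|^2+\tau^2\|t\bar v_t\|^2\,dt\le\frac{C\tau^2}{t_1}.
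\]

Fix $t_0\in(0,T)$, average \eqref{eq:rel} over $t_1\in(t_0/2,t_0)$, and use \eqref{eq:Hint} and \eqref{eq:Hlow}. Since $r$ is weakly continuous in $H^1$, we get
\[
\sup_{t_0\le t\le T}\|r(t)\|_{H^1}^2+\int_{t_0}^T\|\Lambda-\sqrt\rho\,\bar v\|^2dt\le\frac{C\tau^2}{t_0}.
\]
The estimate for the current follows from $J-\bar J=\sqrt\rho(\Lambda-\sqrt\rho\,\bar v)+r\bar v$. As $r$ is also bounded in $H^1$, we have $\|r(t)\|_{H^1}\le C\tau(t+\tau^2)^{-1/2}$. Interpolation with $\|r(t)\|_{H^{-1}}\le C\tau$ completes the proof of \eqref{eq:rate3}.
\end{proof}

\subsection{Existence of admissible solutions}

As in \cite{AMZ}, we use the Schr\"odinger--Langevin equation of Kostin \cite{Ko}, here at the $H^1$ level.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We construct a local solution of the unscaled system \eqref{eq:QHD}, whose initial velocity is $v_0=\tau J_{\tau,0}/\rho_0\in L^2$. Let
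\[
S_0=\d_x^{-1}v_0,\quad\psi_0=\sqrt{\rho_0}\,e^{iS_0},\quad A(t)=e^{-t/\tau}\int v_0\,dx,\quad\nabla_A=\d_x+iA(t).
\]
Consider the problem
\begin{equation}\label{eq:SL}
i\psi_t+\frac12\nabla_A^2\psi=W\psi,\qquad\psi(0)=\psi_0,
\end{equation}
with $W=f'(|\psi|^2)+V[|\psi|^2]+S/\tau$ and $S=S_0+\Arg(\psi/\psi_0)$. The linear propagator is a Fourier multiplier of modulus one. The map $\psi\mapsto W\psi$ is bounded and Lipschitz in $H^1$ on the set
\[
\|\psi\|_{H^1}\le2\|\psi_0\|_{H^1},\qquad\|\psi-\psi_0\|_\infty\le\tfrac12\min|\psi_0|.
\]
The Duhamel image of a continuous curve in this set has bounded time derivative in $H^{-1}$. By \eqref{eq:interp}, it stays within $Ct^{1/4}$ of $\psi_0$ in $L^\infty$. The contraction principle thus gives a nonvanishing solution $\psi\in C([0,h];H^1)$, where $h>0$ depends only on $\tau$, $K$ and a lower bound for $\rho_0$.

Set $\rho=|\psi|^2$ and $J=\IM(\overline\psi\,\nabla_A\psi)=\rho(A+S_x)$. Then $\rho_t+J_x=0$ and
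\[
J_t+\d_x|\nabla_A\psi|^2-\frac14\rho_{xxx}=\rho(A'-W_x),\qquad\frac d{dt}\frac{\|\nabla_A\psi\|^2}2=\int J(A'-W_x)\,dx.
\]
For smooth $\psi_0$ and a given smooth real $W$, these are direct computations. They pass to the limit because the solution of the linear problem \eqref{eq:SL} depends continuously in $C_tH^1_x$ on $(\psi_0,W)\in H^1\times C_tH^1_x$. Now
\[
|\nabla_A\psi|^2=Q(\rho)+\frac{J^2}\rho,\qquad A'-W_x=-\frac J{\tau\rho}-\d_x\big(f'(\rho)+V\big).
\]
So $(\rho,J)$ solves \eqref{eq:QHD}, and after rescaling it satisfies \eqref{eq:adm} with equality at all times.

As long as the rescaled solution is defined within $[0,T]$, its energy is at most $K$, and part (i) gives $\rho\ge\delta/2$. We can therefore restart the construction with a fixed time step until we reach $T$.
\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $t_1$ be small enough that Theorem \ref{thm:main} applies with $T=1$, and that we can choose $k\in2\pi\N$ with $\frac12t_0^{-1/4}\le k\le t_0^{-1/4}$. Let $y=-2\int r\cos kx\,dx$, so that $y'=2k\int J\sin kx\,dx$. Formula \eqref{eq:test} with $\varphi=\sin kx$ gives
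\[
\tau^2y''+y'+\frac{k^4}4y=g,\qquad y(0)=0,\quad y'(0)=\frac k\tau,
\]
where $|g|\le Ck^2(\tau^2\|\Lambda\|^2+\|r_x\|^2+\|r\|)$. By \eqref{eq:rate1},
\[
\int_0^{t_0}|g|\,dt\le Ck^2(\tau^2+\tau\sqrt{t_0})\le C\tau.
\]
We have $y=k\tau G+G*g$, where $G$ solves the homogeneous equation with $G(0)=0$ and $\tau^2G'(0)=1$. Since $\tau^2k^4\le1$, the characteristic roots are real, and so $G\ge0$. The identity
\[
\tau^2G'+G=1-\frac{k^4}4\int_0^tG\,ds
\]
shows first that $G\le1$, and then that $\tau^2G'+G\ge\frac34$ on $[0,t_0]$. Hence $G(t)\ge\frac34(1-e^{-t/\tau^2})\ge\frac14$ on $[t_0/2,t_0]$. On this interval $y\ge k\tau/4-C\tau\ge k\tau/8$, after decreasing $t_1$. The claim follows from $\|r\|_{H^s}\ge ck^s|y|$.
\end{proof}

\section{Compactness in the presence of vacuum}\label{sect:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By \eqref{eq:bounds} and \eqref{eq:holder}, along a subsequence $\rho_n\to\hat\rho$ uniformly, $\sqrt{\rho_n}\rightharpoonup\sqrt{\hat\rho}$ in $L^2_tH^1_x$, and $J_n\rightharpoonup\hat J$ in $L^2_{t,x}$. We may also assume that
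\[
Q(\rho_n)\rightharpoonup Q(\hat\rho)+\nu
\]
as measures on $[0,T]\times\T$. Here $\nu\ge0$ by lower semicontinuity, and the time marginal of $\nu$ has a bounded density. Passing to the limit in \eqref{eq:rs},
\begin{equation}\label{eq:lim}
\hat\rho_t+\hat J_x=0,\qquad\hat J=\cJ(\hat\rho)-\d_x\nu.
\end{equation}

\emph{Step 1: strong convergence.} Take $\varphi=\d_x^{-1}(\rho_n-\hat\rho)$ in \eqref{eq:test} on $[0,T]$. Both $\varphi$ and $\varphi_x$ tend to zero uniformly, and $\varphi_t$ is bounded in $L^2_{t,x}$. By \eqref{eq:bounds}, every term other than the one containing $\varphi_{xx}$ tends to zero. Hence
\[
\int_0^T\!\int\d_x\rho_n\,\d_x(\rho_n-\hat\rho)\,dxdt\to0,
\]
and $\rho_n\to\hat\rho$ in $L^2_tH^1_x$. It follows that $Q(\rho_n)\to Q(\hat\rho)$ in $L^1$ on compact subsets of $\{\hat\rho>0\}$. So $\nu$ is concentrated on $\{\hat\rho=0\}$.

\emph{Step 2: the form of $\nu$.} Let $P=Q(\hat\rho)+\nu-\frac14\hat\rho_{xx}$. Its mean in $x$ is bounded in time, and by \eqref{eq:lim}
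\[
P_x=-\hat J-\d_xp(\hat\rho)-\hat\rho\,\d_xV[\hat\rho]\in L^2_{t,x}.
\]
Thus $P\in L^2_tH^1_x$. Let $\zeta\in C_c^\infty((0,T)\times\T)$, and let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. The function $\zeta\chi(\hat\rho/\eps)$ is continuous and belongs to $L^2_tH^1_x$. By mollification, we may test the definition of $P$ against it. Using Step 1, we find
\[
\int\zeta\,d\nu=\int_0^T\!\int\chi\Big(\frac{\hat\rho}\eps\Big)\Big(\zeta\big(P-Q(\hat\rho)\big)-\frac14\zeta_x\hat\rho_x\Big)-\zeta\,\frac{\hat\rho}\eps\,\chi'\Big(\frac{\hat\rho}\eps\Big)Q(\hat\rho)\,dxdt.
\]
As $\eps\to0$, we have $\chi(\hat\rho/\eps)\to\mathbf 1_{\{\hat\rho=0\}}$ and $(\hat\rho/\eps)\chi'(\hat\rho/\eps)\to0$, pointwise and boundedly. Moreover $Q(\hat\rho)$ and $\hat\rho_x$ vanish almost everywhere on $\{\hat\rho=0\}$. Dominated convergence gives $\nu=P\mathbf 1_{\{\hat\rho=0\}}$, which proves \eqref{eq:defect}.

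\emph{Step 3: the equivalences.} If $\hat\rho$ solves \eqref{eq:QDD}, then $\d_x^2\nu=0$, so $\nu(t,\cdot)$ is constant for almost every $t$. It vanishes on the nonempty open set $\{\hat\rho(t)>0\}$, so $\nu=0$. The converse is clear. Finally, $\nu=0$ means that the $L^2_{t,x}$ norms of the weakly convergent sequence $\d_x\sqrt{\rho_n}$ converge to the norm of its limit. This is equivalent to strong convergence.
\end{proof}

\section{The energy threshold}\label{sect:thr}

\subsection{Global convergence below the threshold}

\begin{proof}[Proof of Theorem \ref{thm:thr}(i)]
The set $\{\rho\in\cP:\cE(\rho)\le\cE(\rho_0)\}$ is compact in $C(\T)$, and it consists of strictly positive functions. So they have a common lower bound $\delta>0$. By Proposition \ref{prop:QDD}, $\bar\rho\ge\delta$ and $T^*=\infty$.

Suppose that $\cC\equiv M_0$ and $p'\ge0$. Test \eqref{eq:QDD} with $\log\bar\rho$ and use $\bar\rho_{xx}-4Q(\bar\rho)=\bar\rho\,\d_x^2\log\bar\rho$. This gives the usual entropy identity
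\[
\frac d{dt}\int\bar\rho\log\bar\rho\,dx+\int\frac14\bar\rho(\d_x^2\log\bar\rho)^2+4p'(\bar\rho)Q(\bar\rho)+(\bar\rho-M_0)^2\,dx=0.
\]
By Poincar\'e's inequality and the upper and lower bounds on $\bar\rho$, we get $\int_0^\infty\|\bar\rho_x\|^2dt<\infty$. With the choice \eqref{eq:beta}, the right hand side of \eqref{eq:gron} is then at most $C\tau^2$ with $C$ independent of $T$.
\end{proof}

\subsection{Stationary solutions with many zeros}

\begin{proof}[Proof of Theorem \ref{thm:thr}(ii)]
Let $K'=(K+E_*)/2$, and let $0<\ell<1$ with $\ell^3<M_0$. For $k\ge1$, let $\mathcal A_k$ be the set of $\rho\in\cP$ for which there are points $x_0<x_1<\dots<x_k\le x_0+1$ with
\[
\rho(x_j)=0\quad(0\le j\le k),\qquad\int_{x_{j-1}}^{x_j}\rho\,dx=\frac{\ell^3}{k^3}\quad(1\le j\le k).
\]

\emph{Step 1: minimizers.} Let $\rho_*$ attain $E_*$, with $\rho_*(x_*)=0$. The density whose value at $x_*+y$ is
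\[
\begin{cases}
2\ell^2k^{-2}\sin^2(\pi ky/\ell),&0\le y\le\ell,\\[2pt]
\dfrac{1-\ell^3/(M_0k^2)}{1-\ell}\,\rho_*\Big(x_*+\dfrac{y-\ell}{1-\ell}\Big),&\ell\le y\le1,
\end{cases}
\]
belongs to $\mathcal A_k$. The first piece contributes $\pi^2\ell$ to $\int Q\,dx$. As $\ell\to0$, this density tends to $\rho_*$ in $C(\T)$ and its energy tends to $E_*$, uniformly in $k$. Fix $\ell$ so that its energy is at most $K'$ for all $k$.

The set $\mathcal A_k$ is closed in $\cP$ under uniform convergence, since the prescribed masses keep the points $x_j$ apart. Therefore $\cE$ has a minimizer $\rho_k$ on $\mathcal A_k$, and $\cE(\rho_k)\le K'$.

\emph{Step 2: the minimizers are stationary solutions.} We use inner variations, as in the gradient flow theory of \cite{GST}. For $\varphi\in C^\infty(\T)$ and small $|\eps|$, let $\Phi=x+\eps\varphi$ and define $\rho^\eps$ by $\rho^\eps(\Phi)\Phi_x=\rho_k$. This transports the zeros and preserves the masses between them, so $\rho^\eps\in\mathcal A_k$. A change of variables gives
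\[
\cE(\rho^\eps)=\int\frac1{2\Phi_x}\Big(\d_x\frac{\sqrt{\rho_k}}{\sqrt{\Phi_x}}\Big)^2+\Phi_xf\Big(\frac{\rho_k}{\Phi_x}\Big)dx+\frac12\|\d_xV[\rho^\eps]\|^2.
\]
Also $\d_\eps\rho^\eps|_{\eps=0}=-\d_x(\rho_k\varphi)$ in $L^2$. The derivatives of the three terms at $\eps=0$ are
\[
-\int Q(\rho_k)\varphi_x+\frac14\d_x\rho_k\,\varphi_{xx}\,dx,\qquad-\int p(\rho_k)\varphi_x\,dx,\qquad\int\rho_k\,\d_xV[\rho_k]\,\varphi\,dx.
\]
Their sum is $-\langle\cJ(\rho_k),\varphi\rangle$, and it vanishes by minimality. Thus $\cJ(\rho_k)=0$, and $(\rho_k,0)$ solves \eqref{eq:rs} with $\Lambda=0$ for every $\tau$.

\emph{Step 3: loss of compactness.} Let $I_k=[x_0,x_k]$ be the interval associated with $\rho_k$. Wirtinger's inequality on each $[x_{j-1},x_j]$ and the convexity of $l\mapsto l^{-2}$ give
\begin{equation}\label{eq:wirt}
\int_{I_k}Q(\rho_k)\,dx\ge\frac{\pi^2\ell^3}{k^3}\sum_{j=1}^k\frac1{(x_j-x_{j-1})^2}\ge\pi^2\ell^3.
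\end{equation}
On the other hand, $\sup_{I_k}\rho_k\le2\|\sqrt{\rho_k}\|_{L^2(I_k)}\|\d_x\sqrt{\rho_k}\|\le C/k$.

Apply Theorem \ref{thm:comp} to these solutions, with any $\tau_k\to0$. Along a subsequence, which we relabel, $\rho_k$ converges in $H^1$ to some $\rho_0\in\cP$. For every $\eps>0$ we have $I_k\subset\{\rho_0\le\eps\}$ for large $k$. In particular $\rho_0$ has a zero, and $\cE(\rho_0)\ge E_*$.

If $\rho_0$ were a weak solution of \eqref{eq:QDD}, Theorem \ref{thm:comp} would give $Q(\rho_k)\to Q(\rho_0)$ in $L^1$. By \eqref{eq:wirt}, we would have $\int_{\{\rho_0\le\eps\}}Q(\rho_0)\,dx\ge\pi^2\ell^3$ for every $\eps>0$. This is impossible, because $Q(\rho_0)$ is integrable and vanishes almost everywhere on $\{\rho_0=0\}$.
\end{proof}

\subsection{Failure of the limit for fixed initial data}

From now on $\cC\equiv M_0$, $\tau$ is fixed, and we use the unscaled system \eqref{eq:QHD}. In these variables, \eqref{eq:K} reads
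\begin{equation}\label{eq:Kunsc}
\cE(\rho(t))+\frac12\|\Lambda(t)\|^2+\frac1\tau\int_0^t\|\Lambda\|^2ds\le K.
\end{equation}
To a real function $Z(t,x)$ we associate
\[
\rho=M_0+Z_{xx},\qquad J=-Z_{tx},\qquad w=\frac12\rho_x+iJ.
\]
The continuity equation then holds, and $V_x=-Z_x$. If $\rho>0$, then $|w|^2/\rho=Q(\rho)+J^2/\rho$, and the momentum equation is $\d_x\cR[Z]=0$, where
\[
\cR[Z]=Z_{tt}+\frac1\tau Z_t+\frac14\d_x^4Z-\frac{|w|^2}\rho-p(\rho)+M_0Z+\frac12Z_x^2.
\]

Fix $I=(0,h)$ and $c\in\R$. We call $Z\in C^\infty(I\times\T)$ a \emph{subsolution} if $\rho$ is positive and bounded, $R=\cR[Z]+c$ is positive, and
\[
B[Z](t)=\int\frac{|w|^2}\rho+R\,dx
\]
is bounded on $I$. Let $\|z\|_*=\sup_{I\times\T}(|z|+|z_t|+|z_{xx}|)$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:ci}
Let $Z$ be a subsolution and $0<\eps\le1$. There is $z$ in the $\|\cdot\|_*$-closure of $C_c^\infty(I\times\T)$, with $\|z\|_*\le\eps$, such that $\tilde Z=Z+z$ satisfies $\tilde\rho>0$,
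\[
\int\frac{|\tilde w|^2}{\tilde\rho}\,dx\le B[Z](t)+\eps\quad\text{for almost every }t\in I,
\]
and $\cR[\tilde Z]+c=0$ in distributions on $I\times\T$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:thr}(iii)]
Let $\rho_k$, $\rho_0$ and $K'<K$ be as in the proof of (ii). We join $\rho_0$ to one of the $\rho_k$ by a subsolution.

\emph{Step 1: smoothing by the heat flow.} For $g\in\cP$ let
\[
\Sigma(g)=\frac14g_{xx}-Q(g),\qquad F(g)=M_0\d_x^{-2}g+\frac12(\d_x^{-1}g)^2-p(g).
\]
The map $F$ is continuous for the uniform norm, and $\cJ(g)=\d_x(\Sigma(g)+F(g))$. Hence $\Sigma(\rho_k)+F(\rho_k)=-c_k$, where $c_k=\int Q(\rho_k)-F(\rho_k)\,dx$. Along a subsequence,
\[
\int Q(\rho_k)\,dx\to q,\qquad c_k\to c_0=q-\int F(\rho_0)\,dx.
\]
Let $H_\sigma=e^{\sigma\d_x^2}$, $\sigma>0$. The Cauchy--Schwarz inequality applied to $g_x=2\sqrt g\,\d_x\sqrt g$ gives $Q(H_\sigma g)\le H_\sigma Q(g)$. Therefore
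\begin{equation}\label{eq:heat}
\Sigma(H_\sigma\rho_k)\ge-c_k-H_\sigma F(\rho_k).
\end{equation}
Letting $k\to\infty$ shows that \eqref{eq:heat} also holds for $k=0$.

\emph{Step 2: the subsolution.} Let $0<\eps<1$ and $h=\eps\tau$. Put $\sigma(t)=\lambda t^2(h-t)^2$ with $\lambda>0$. For $\rho=H_{\sigma(t)}\rho_k$ and $Z=\d_x^{-2}\rho$, we have $Z_t=\sigma'(\rho-M_0)$ and $J=-\sigma'\rho_x$. So
\[
\cR[Z]=\Big(\sigma''+\frac{\sigma'}\tau\Big)(\rho-M_0)+(1+4\sigma'^2)\Sigma(\rho)+F(\rho).
\]
By \eqref{eq:heat}, we can fix $\lambda$ so small that $\cR[Z]\ge-c_0-\eps/2$ on $I\times\T$, both for $k=0$ and for all large $k$.

Let $\vartheta:I\to[0,1]$ be smooth, equal to $0$ for $t\le h/3$ and to $1$ for $t\ge2h/3$. We now take
\[
\rho=H_{\sigma(t)}\big((1-\vartheta)\rho_0+\vartheta\rho_k\big),\qquad Z=\d_x^{-2}\rho,\qquad c=c_0+\eps.
\]
Outside $[h/3,2h/3]$, this is one of the paths just considered. On $[h/3,2h/3]\times\T$, it converges with all derivatives, as $k\to\infty$, to the positive function $H_{\sigma(t)}\rho_0$. So $\cR[Z]+c>0$ on $I\times\T$ for large $k$.

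Taking $\lambda$ small and then $k$ large also makes $\rho$ as close to $\rho_0$ as we wish, uniformly on $I\times\T$. Since $Z$ has mean zero, we may thus arrange that
\[
B[Z]=c+\int F(\rho)\,dx\le q+2\eps.
\]
In particular, $Z$ is a subsolution.

\emph{Step 3: the solution.} Apply Lemma \ref{lem:ci} with a sufficiently small parameter. We obtain a weak solution $(\tilde\rho,\tilde J)$ of \eqref{eq:QHD} on $I$ with
\[
\int\frac{|\tilde w|^2}{\tilde\rho}\,dx\le q+3\eps,\qquad|\tilde\rho-\rho_0|\le\tau,\qquad U(\tilde\rho)\le U(\rho_0)+\frac\eps2.
\]
Here $U(g)=\int f(g)+\frac12(\d_xV[g])^2\,dx$, which is continuous for the uniform norm.

At both endpoints of $I$, the functions $Z_t$, $z_t$ and $z_{xx}$ tend to zero uniformly. Hence $\tilde J\to0$ in distributions there, while $\tilde\rho$ tends uniformly to $\rho_0$ as $t\to0$ and to $\rho_k$ as $t\to h$. Extending by the stationary solution $(\rho_k,0)$ for $t\ge h$, we get a global weak solution with data $(\rho_0,0)$ and $|\tilde\rho-\rho_0|\le\tau$.

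Finally, $q/2+U(\rho_0)=\lim\cE(\rho_k)\le K'$. So the energy never exceeds $K'+2\eps$, and the total dissipation is at most $(h/\tau)(q+3\eps)=\eps(q+3\eps)$. For small $\eps$ this gives \eqref{eq:Kunsc}. Rescaling time completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ci}}

Convex integration from subsolutions was introduced in fluid dynamics in \cite{DS}, and applied to multidimensional quantum fluids in \cite{DFM}. We use concentrated, fast moving building blocks together with temporal correctors, an idea taken from \cite{BV,MS}. See \cite{GMPR} for an intermittent scheme for one-dimensional dispersive equations. Our blocks are Schr\"odinger wave packets, and a second corrector keeps the error $R$ positive.

\begin{lem}\label{lem:step}
Let $Z$ be a subsolution and $0<\eta<1$. There is $z\in C_c^\infty(I\times\T)$, with $\|z\|_*\le\eta$ and $|z_{xx}|\le\eta\rho$, such that $Z^+=Z+z$ is a subsolution and its associated quantities satisfy
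\begin{gather*}
B[Z^+]\le B[Z]+\eta,\qquad\|R^+\|_{L^1(I\times\T)}\le\eta,\\
\Big\|\frac{w^+}{\sqrt{\rho^+}}-\frac w{\sqrt\rho}\Big\|_{L^2(I\times\T)}^2\le\|R\|_{L^1(I\times\T)}+\eta.
\end{gather*}
\end{lem}

\begin{proof}
The function $R$ is continuous, positive and integrable. So there is a real $a\in C_c^\infty(I\times\T)$ such that $b=a^2/\rho$ satisfies $b<R$ and $\|R-b\|_{L^1}\le\eta/2$. Choose $\chi\in C_c^\infty(I;[0,1])$ with $\chi(t)=1$ on the support of $a$, and set
\[
L=\sup\big(2|a_x|+2|a||w|/\rho\big).
\]
Let $\phi\in C^\infty(\T)$ be nonnegative, with $\int\phi^2\,dx=1$, and let $\gamma=\int\phi\,dx$. By concentrating $\phi$ we can make $\gamma$ as small as we wish. Replacing $\phi$ by $\phi(n\,\cdot)$ with a large integer $n$, we may also assume that
\begin{equation}\label{eq:avg}
\Big|\int b(t,x)\big(\phi^2(x-y)-1\big)dx\Big|\le\gamma\qquad\text{for all }t,y.
\end{equation}
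Let $G_1,G_2$ be periodic, with $G_1''=\phi^2-1$ and $G_2''=\phi-\gamma$. For $N\in2\pi\N$ set $\theta=Nx-N^2t/2$ and
\[
z=\frac2{N^3}\,a\,\phi\cos\theta+\frac1{N^2}\big(b\,G_1+L\chi\,G_2\big).
\]
Here and below, $\phi$, $G_1$ and $G_2$ are evaluated at $x-Nt$. All error terms are supported in the compact set $\operatorname{supp}\chi\times\T$, and are uniform as $N\to\infty$ with the other choices fixed.

Direct differentiation gives
\begin{equation}\label{eq:w+}
\|z\|_*=O(N^{-1}),\qquad w^+=w-ia\phi e^{i\theta}+O(N^{-1}).
\end{equation}
In $(\d_t^2+\frac14\d_x^4)(a\phi\cos\theta)$ the terms of order $N^4$ cancel. What remains is
\[
N^2\sin\theta\,(\d_t+N\d_x)(a\phi)+O(N^2)=N^3a_x\phi\sin\theta+O(N^2).
\]
Adding the contribution of the correctors, we obtain
\begin{equation}\label{eq:sum}
\Big(R^++\frac{|w^+|^2}{\rho^+}\Big)-\Big(R+\frac{|w|^2}\rho\Big)=2a_x\phi\sin\theta+b(\phi^2-1)+L\chi(\phi-\gamma)+O(N^{-1}).
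\end{equation}
By \eqref{eq:w+}, the difference $|w^+|^2/\rho^+-|w|^2/\rho$ equals $b\phi^2$, plus a cross term bounded by $2|a||w|\phi/\rho$, plus $O(N^{-1})$. Thus
\[
R^+=R-b-L\gamma\chi+\phi\,(L\chi+g)+O(N^{-1}),\qquad|g|\le L\chi.
\]
On $\operatorname{supp}\chi\times\T$, the function $R-b$ has a positive minimum. Since $\phi\ge0$, it follows that $R^+>0$ if $\gamma$ is small and $N$ is large. Moreover,
\[
\|R^+\|_{L^1}\le\eta/2+2L\gamma h+O(N^{-1}).
\]
Integrating \eqref{eq:sum} in $x$ and using \eqref{eq:avg} gives $B[Z^+]\le B[Z]+(L+1)\gamma+O(N^{-1})$. By \eqref{eq:w+} and \eqref{eq:avg}, the squared $L^2$ norm in the statement is at most $\|b\|_{L^1}+\gamma h+O(N^{-1})$. The constant $L$ does not depend on $\phi$. We conclude by choosing first $\gamma$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ci}]
Starting from $Z$, apply Lemma \ref{lem:step} repeatedly with $\eta_j=4^{-j}\eps$, $j\ge1$. This gives subsolutions $Z^{(j)}$. The differences $Z^{(j)}-Z$ converge in $\|\cdot\|_*$ to some $z$ with $\|z\|_*\le\eps$, and
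\[
\tilde\rho\ge\rho\prod_{j\ge1}(1-\eta_j)>0.
\]
The consecutive differences of $w^{(j)}/\sqrt{\rho^{(j)}}$ have $L^2$ norm at most $(\eta_j+\eta_{j+1})^{1/2}$. So this sequence converges in $L^2(I\times\T)$. Its limit is $\tilde w/\sqrt{\tilde\rho}$, because $\rho^{(j)}\to\tilde\rho$ uniformly and $w^{(j)}\to\tilde w$ in distributions. Since $R^{(j)}\to0$ in $L^1$, we can pass to the limit in $\cR[Z^{(j)}]+c=R^{(j)}$. Finally,
\[
\int\frac{|w^{(j)}|^2}{\rho^{(j)}}\,dx\le B[Z^{(j)}]\le B[Z]+\eps
\]
at every time, and this bound passes to the limit for almost every $t$.
\end{proof}

\end{document}
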